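\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of nonuniqueness]
{A Short Proof of Nonuniqueness for the Lagrangian Mean Curvature Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

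\begin{document}

\begin{abstract}
Bhattacharya and Ogden showed that, in each dimension $n\geq2$, the Lagrangian
mean curvature equation with a continuous phase can have a continuum of
continuous viscosity solutions on the unit ball, all with the same boundary
values. We give a short, self-contained proof. A single variant of their
example covers all dimensions and all special values of the phase. Its
solutions are limits of explicit smooth functions whose phases converge, so
the viscosity inequalities need no separate verification on the singular set.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Lagrangian mean curvature equation on the unit ball
$B_1\subset\R^n$, with Dirichlet data:
\begin{equation}\label{DP}
 \begin{cases}
 \displaystyle \F(D^2u):=\sum_{j=1}^n\arctan\lambda_j(D^2u)=\psi(x)
   &\text{in }B_1,\\[4pt]
 u=g&\text{on }\partial B_1.
 \end{cases}
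\end{equation}
Here $\lambda_j(A)$ are the eigenvalues of a symmetric matrix $A$, and $\psi$
is called the phase. We give a simpler proof of the following theorem of
Bhattacharya-Ogden \cite[Theorem 1.1]{BO}.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $m\in\{1,\dots,n-1\}$, and put $\theta=-(n-2m)\frac\pi2$.
There are functions
\[
 \psi\in C\big(\overline{B_1};(-n\tfrac\pi2,n\tfrac\pi2)\big),
 \qquad g\in C(\partial B_1)
\]
for which \eqref{DP} has a continuum of distinct viscosity solutions in
$C(\overline{B_1})$, and
\begin{equation}\label{eq:cross}
 \psi(0)=\theta,\qquad \psi(te_1)<\theta<\psi(te_n)\quad\text{for all }0<t<1.
\end{equation}
\end{theorem}

In \cite{BO}, the crossing property \eqref{eq:cross} is stated for $n\geq3$
and small $t$.

The operator $\F$ comes from the calibrated geometry of Harvey-Lawson
\cite{HL82}. For smooth $u$, the quantity $\F(D^2u)$ is the Lagrangian angle of
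the graph of $Du$, and this graph minimizes volume when the angle is constant.
For constant phases with $|\psi|\geq(n-2)\frac\pi2$, interior Hessian estimates
hold; see Wang-Yuan \cite{WY}. Below this critical value there are singular
solutions, such as those of Nadirashvili-Vl\u{a}du\c{t} \cite{NV} and
Mooney-Savin \cite{MS}. Nevertheless, Harvey-Lawson \cite{HL09} proved that
\eqref{DP} has exactly one continuous solution for each constant phase in
$(-n\frac\pi2,n\frac\pi2)$.

Variable phases above the critical value were studied by Collins-Picard-Wu
\cite{CPW}, Dinew-Do-T\^o \cite{DDT}, and Bhattacharya \cite{Bha}.
Cirant-Payne \cite{CP} obtained comparison for every continuous phase that
omits the special values $-(n-2m)\frac\pi2$, $1\leq m\leq n-1$. Harvey-Lawson
\cite{HL21} solved the Dirichlet problem for such phases and asked whether the
restriction could be dropped. Brustad \cite{Bru} then disproved comparison at
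each special value, with a subsolution and a supersolution assembled from the
functions $|x_j|$ and $|x_j|^{3/2}$.

Uniqueness itself was disproved in \cite{BO} by two constructions, one for
$n=2$ and one for $n\geq3$. In both, the singular set of the solutions is
divided into strata. On each stratum one determines which test functions can
occur, expresses the phase through the tangential Hessian, and applies Cauchy
interlacing. The planar example also needs eigenvalue estimates at each
junction of its singular lines.

\subsection*{Outline of the Proof}
We take two things from \cite{BO}. One is the form of their example for
$n\geq3$, in which the solutions differ by multiples of the tent
$(R-\sum|x_j|)^+$ with $R<1$. The other is the formula for the phase of a
diagonal matrix plus a rank-one matrix, which we reprove. Two changes then
shorten the argument.

First, we verify the equation by smoothing. In one variable, replace $|s|$ by
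$\sqrt{s^2+\delta^2}$ in the function $\frac43|s|^{3/2}+c|s|$, where $c\geq0$.
The resulting second derivative tends to $|s|^{-1/2}$ for $s\neq0$ and is at
least $(s^2+\delta^2)^{-1/4}$ everywhere. Its arctangent therefore converges
uniformly, to a limit that does not depend on $c$. The rank-one formula
carries this observation over to $\R^n$, and the stability of viscosity
solutions then gives the equation at all points at once. This replaces the
whole analysis of strata.

Second, we take $R=1$. As noted in \cite{BO}, their higher-dimensional example
fails for $m=n-1$, and hence in the plane, because its phase reaches
$n\frac\pi2$ at $\pm Re_n$. Their planar example repairs this with extra terms
singular on the lines $x_2=\pm R$, which cut through the disk. We add a similar
term, but for $R=1$ the hyperplanes $x_n=\pm R$ miss the open ball. The
correction is thus smooth in $B_1$, and it costs only one estimate, the same in
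every dimension.

\subsection*{Organization}
Section \ref{sec:prelim} contains the stability lemma and the rank-one formula.
Section \ref{sec:construction} contains the example and the proof of Theorem
\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The function $\F$ is continuous on symmetric matrices, and $\F(A)\leq\F(B)$
if $A\leq B$.

\begin{definition}
We call $u\in C(B_1)$ a \emph{viscosity solution} of $\F(D^2u)=\psi$ if the
following holds for each $y\in B_1$ and each $\varphi$ of class $C^2$ near $y$:
\begin{align*}
 \F(D^2\varphi(y))&\geq\psi(y)\quad\text{if $u-\varphi$ has a local maximum at $y$},\\
 \F(D^2\varphi(y))&\leq\psi(y)\quad\text{if $u-\varphi$ has a local minimum at $y$}.
\end{align*}
\end{definition}

Our first lemma is the usual stability property; see \cite[Section 6]{CIL}.

\begin{lemma}\label{lem:stability}
Let $u^\delta\in C^2(B_1)$ converge uniformly to $u$ as $\delta\downarrow0$.
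Suppose that, for each $y\in B_1$,
\begin{equation}\label{eq:convergence}
 \F(D^2u^\delta(x))\longrightarrow\psi(y)\qquad\text{as }(x,\delta)\to(y,0).
\end{equation}
Then $u$ is a viscosity solution of $\F(D^2u)=\psi$.
\end{lemma}

\begin{proof}
Let $u-\varphi$ have a local maximum at $y$. Adding $|x-y|^4$ to $\varphi$
makes the maximum strict without changing $D^2\varphi(y)$. For small $\delta$,
the function $u^\delta-\varphi$ then has a local maximum at a point $x_\delta$,
with $x_\delta\to y$. Hence
$\F(D^2\varphi(x_\delta))\geq\F(D^2u^\delta(x_\delta))$, and in the limit
$\F(D^2\varphi(y))\geq\psi(y)$. Minima are treated symmetrically.
\end{proof}

For $z\neq0$ with $\Im z\geq0$, let $\Arg z\in[0,\pi]$ be the argument of $z$.
It depends continuously on such $z$. We also set $\Arg0=0$. The second lemma is
\cite[Lemma 2.3]{BO}, with an arbitrary vector in place of a vector of signs.

\begin{lemma}\label{lem:rank-one}
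If $A=\diag(a_1,\dots,a_n)$ is real, $\sigma\in\R^n$, and $b>0$, then
\[
 \F(A+b\,\sigma\otimes\sigma)=\sum_{j=1}^n\arctan a_j
 +\Arg\bigg(\frac1b+\sum_{j=1}^n\frac{\sigma_j^2}{a_j-i}\bigg).
\]
\end{lemma}

\begin{proof}
We may assume $\sigma\neq0$, so that $w=\sum_j\sigma_j^2/(a_j-i)$ has positive
imaginary part. For symmetric $M$, the number $\F(M)$ is an argument of
$\det(I+iM)=\prod_j(1+i\lambda_j(M))$. Since
\[
 \det(I+iA+ib\,\sigma\otimes\sigma)=\det(I+iA)\,(1+bw),
\]
the difference $\F(A+b\,\sigma\otimes\sigma)-\F(A)-\Arg(1+bw)$ lies in
$2\pi\mathbb Z$. It is continuous in $b\geq0$ and zero at $b=0$, so it vanishes
identically. Finally, $\Arg(1+bw)=\Arg(b^{-1}+w)$.
\end{proof}

\section{The construction in all dimensions}\label{sec:construction}

Fix $n$, $m$, and $\theta$ as in Theorem \ref{thm:main}. Let $\eps_j=1$ for
$j\leq m$ and $\eps_j=-1$ for $j>m$. Thus $\eps_1=1$, $\eps_n=-1$, and
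$\theta=\frac\pi2\sum_j\eps_j$. Put
\[
 f(s)=\tfrac43|s|^{3/2},\qquad
 k(s)=\begin{cases}
 0&\text{if }m\leq n-2,\\
 4f(1-s)+4f(1+s)&\text{if }m=n-1,
 \end{cases}
\]
and, for $x\in\overline{B_1}$,
\[
 r(x)=\sum_{j=1}^n|x_j|-1,\qquad
 v(x)=\sum_{j=1}^n\eps_jf(x_j)-k(x_n)+f(r(x)).
\]
We have $f''(s)=|s|^{-1/2}$, which we read as $+\infty$ at $s=0$. With this
convention,
\[
 d_j(x)=\eps_j|x_j|^{-1/2}\quad(j<n),\qquad
 d_n(x)=-|x_n|^{-1/2}-k''(x_n)
\]
are continuous maps from $\overline{B_1}$ to $[-\infty,\infty]$, and
$\eps_jd_j\geq1$. The functions $\arctan d$ and $1/(d-i)=(d+i)/(1+d^2)$ extend
continuously to $d=\pm\infty$, with values $\pm\frac\pi2$ and $0$. We can
therefore define, on all of $\overline{B_1}$,
\begin{equation}\label{eq:psi}
 Z=|r|^{1/2}+\sum_{j=1}^n\frac1{d_j-i},\qquad
 \psi=\sum_{j=1}^n\arctan d_j+\Arg Z.
\end{equation}
This is the expression that Lemma \ref{lem:rank-one} gives for $\F(D^2v)$ at
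points where none of $x_1,\dots,x_n,r$ vanishes.

\begin{proposition}\label{prop:phase}
The function $Z$ has no zero in $B_1$, and
$\psi\in C\big(\overline{B_1};(-n\frac\pi2,n\frac\pi2)\big)$.
\end{proposition}

\begin{proof}
The function $Z$ is continuous, with $\Im Z\geq0$. The sum $\sum_j\arctan d_j$
is continuous and lies strictly between $-(n-m)\frac\pi2$ and $m\frac\pi2$.
In particular, $\psi>-n\frac\pi2$.

Let $m\leq n-2$. At each $x\neq0$ some $d_j$ is finite, so $\Im Z(x)>0$. Also
$Z(0)=1$. Thus $Z$ never vanishes, $\psi$ is continuous, and
$\psi<m\frac\pi2+\pi\leq n\frac\pi2$.

Let $m=n-1$, and put $q=|r|^{1/2}+\sum_{j<n}|x_j|^{1/2}$. This function vanishes
only at $\pm e_n$. Since $1-|x_n|=\sum_{j<n}|x_j|-r\leq q^2$, we have
\[
 \frac1{|d_n|}\leq\frac{(1-|x_n|)^{1/2}}4\leq\frac q4,
 \qquad\text{while}\qquad
 \frac1{d_j-i}=\frac{|x_j|^{1/2}+i|x_j|}{1+|x_j|}\quad(j<n).
\]
It follows that
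\begin{equation}\label{eq:sector}
 \Re Z\geq\frac q2-\frac q4=\frac q4,\qquad
 \Im Z\leq q^2+\frac{q^2}{16}\leq2q^2.
\end{equation}
Away from $\pm e_n$, therefore, $Z\neq0$ and $0\leq\Arg Z\leq\arctan(8q)$. As
$\Arg Z(\pm e_n)=\Arg 0=0$, the function $\Arg Z$ is continuous on
$\overline{B_1}$ and less than $\frac\pi2$. So $\psi$ is continuous and
$\psi<m\frac\pi2+\frac\pi2=n\frac\pi2$.
\end{proof}

The solutions are obtained by adding corners to $v$. For $0\leq C\leq1$, let
\[
 u_C=v+3n\sum_{j=1}^n\eps_j|x_j|+C(|r|-r)\in C(\overline{B_1}),
 \qquad g=u_0|_{\partial B_1}.
\]

\begin{theorem}\label{thm:solutions}
The functions $u_C$, $0\leq C\leq1$, are distinct viscosity solutions of
\eqref{DP}.
\end{theorem}

\begin{proof}
On $\partial B_1$ we have $r\geq0$, so $u_C=g$ there. The functions are
distinct because $u_C(0)=u_0(0)+2C$. We deduce the equation from Lemma
\ref{lem:stability}.

\smallskip
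\noindent\emph{Step 1: smoothing.}
For $0<\delta\leq1$, write $\sm{s}=\sqrt{s^2+\delta^2}$ and
$f_\delta(s)=\frac43\sm{s}^{3/2}$. Then $\sm{s}''=\delta^2\sm{s}^{-3}$, and
\begin{equation}\label{eq:fdelta}
 f_\delta'(s)=2s\sm{s}^{-1/2},\qquad
 f_\delta''(s)=(s^2+2\delta^2)\sm{s}^{-5/2}\geq\sm{s}^{-1/2}.
\end{equation}
Set $r_\delta(x)=\sum_j\sm{x_j}-1$ and $G_\delta(s)=f_\delta(s)+C(\sm{s}-s)$,
and define
\[
 u^\delta(x)=\sum_{j=1}^n\eps_j\big(f_\delta(x_j)+3n\sm{x_j}\big)
 -k(x_n)+G_\delta(r_\delta(x)).
\]
These functions are smooth in $B_1$, since $k$ is smooth on $(-1,1)$, and they
converge uniformly to $u_C$ as $\delta\downarrow0$. By the chain rule,
$D^2u^\delta=\diag(a_1,\dots,a_n)+b\,\sigma\otimes\sigma$, where
\begin{gather*}
 \sigma_j=\frac{x_j}{\sm{x_j}},\qquad
 b=f_\delta''(r_\delta)+\frac{C\delta^2}{\sm{r_\delta}^3},\\
 a_j=\eps_jf_\delta''(x_j)
 +\big(3n\eps_j+G_\delta'(r_\delta)\big)\frac{\delta^2}{\sm{x_j}^3}
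 -\mathbf 1_{\{j=n\}}\,k''(x_n).
\end{gather*}
In $B_1$ we have $\sm{r_\delta}\leq|r_\delta|+1\leq2n$, and hence
$|G_\delta'(r_\delta)|\leq2\sqrt{2n}+2\leq3n$. As $k''\geq0$ and $\eps_n=-1$,
all three terms of $\eps_ja_j$ are nonnegative. So \eqref{eq:fdelta} gives
\begin{equation}\label{eq:lower}
 \eps_ja_j\geq\sm{x_j}^{-1/2},\qquad b\geq\sm{r_\delta}^{-1/2}.
\end{equation}

\smallskip
\noindent\emph{Step 2: convergence of the phases.}
Let $(x,\delta)\to(y,0)$, where $y\in B_1$. If $y_j\neq0$, the formulas above
give $a_j\to d_j(y)$ and $\sigma_j^2\to1$. If $y_j=0$, then \eqref{eq:lower}
gives $a_j\to\eps_j\infty=d_j(y)$, while $\sigma_j^2\leq1$. In either case,
\[
 \arctan a_j\longrightarrow\arctan d_j(y),\qquad
 \frac{\sigma_j^2}{a_j-i}\longrightarrow\frac1{d_j(y)-i}.
\]
Likewise $1/b\to|r(y)|^{1/2}$, by the formula for $b$ if $r(y)\neq0$ and by
\eqref{eq:lower} if $r(y)=0$. Since $Z(y)\neq0$ by Proposition
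\ref{prop:phase}, we may pass to the limit in Lemma \ref{lem:rank-one}:
\[
 \F(D^2u^\delta(x))\longrightarrow
 \sum_{j=1}^n\arctan d_j(y)+\Arg Z(y)=\psi(y).
\]
This is \eqref{eq:convergence}, so Lemma \ref{lem:stability} applies.
\end{proof}

The crossing property can be read off from \eqref{eq:psi}.

\begin{proposition}\label{prop:cross}
The phase $\psi$ satisfies \eqref{eq:cross}.
\end{proposition}

\begin{proof}
At the origin $d_j=\eps_j\infty$ for all $j$ and $Z=1$, so $\psi(0)=\theta$.
Let $0<t<1$. At $te_1$ only $d_1$ is finite. The number $z=1/(d_1-i)$ has
positive imaginary part and argument $\frac\pi2-\arctan d_1$. Adding a positive
real number to $z$ strictly decreases its argument, so
\[
 \psi(te_1)-\theta=\Arg\big(\sqrt{1-t}+z\big)-\Arg z<0.
\]
At $te_n$ only $d_n$ is finite, and
$\psi(te_n)-\theta=\frac\pi2+\arctan d_n+\Arg Z>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
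Take $\psi$ from \eqref{eq:psi} and $g=u_0|_{\partial B_1}$. Proposition
\ref{prop:phase} gives the continuity and range of $\psi$, Theorem
\ref{thm:solutions} gives the continuum of solutions, and Proposition
\ref{prop:cross} gives \eqref{eq:cross}.
\end{proof}

\begin{remark}
Let $m=n-1$ and $K\geq1$. The same proof shows that the functions $Ku_C$ share a
continuous phase $\psi_K$, given by \eqref{eq:psi} with $Kd_j$ and $|r|^{1/2}/K$
in place of $d_j$ and $|r|^{1/2}$. The bounds \eqref{eq:sector} become
$\Re Z\geq q/(4K)$ and $\Im Z\leq2q^2/K^2$, so
$|\psi_K-\theta|\leq(n+8q)/K$. Thus uniqueness fails even for phases that are
uniformly as close as we like to the critical constant $(n-2)\frac\pi2$.
\end{remark}

\end{document}
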